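\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sr}{\mathsf r}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Natural projectively invariant ordering prescriptions
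for pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordemann proved that, outside a set of resonant weights, differential
operators between density bundles admit an ordering prescription which is
natural in a torsion-free connection and depends only on its projective class.
We determine exactly how far this theorem extends to pseudodifferential
operators. The answer covers every dimension $m\geq2$, all real weights,
homogeneous symbols of every complex degree, H\"ormander's classes, and every
order of the remainder. For instance, arbitrary pseudodifferential operators
on half-densities have a projectively invariant symbol modulo order $-m/2-1$,
and modulo no lower order. For non-integer degrees the connection may be
replaced by an arbitrary spray, which we show to be impossible for
differential operators. Away from the exceptional degrees, the Schwartz kernel
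is a beta integral of the Fourier transformed symbol along a geodesic.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $M$ be a manifold of dimension $m\geq2$, and consider operators from
$b$-densities to $(b+c)$-densities on $M$. An ordering prescription assigns
linearly to each symbol $a$ an operator $\rho(a)$ whose leading part is $a$.
Such a rule can be built from a torsion-free connection $\nabla$. It is called
natural if
\[
  \Phi^*\big(\rho[\nabla](a)\big)=\rho[\Phi^*\nabla](\Phi^*a) \tag{$*$}
\]
for all local diffeomorphisms $\Phi$, and projectively invariant if it depends
only on the unparametrized geodesics of $\nabla$.

For polynomial symbols and differential operators, the flat case is due to
Lecomte and Ovsienko \cite{LO}. Lecomte conjectured that a natural projectively
invariant prescription exists on every manifold \cite{Lec}, and Bordemann
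\cite[Th\'eor\`eme 7.1]{Bor} constructed one, denoted $\rho_L$, whenever
$(m+1)c\notin m+\N$. Mathonet and Radoux \cite{MR1} settled the remaining values
of $c$, and Radoux \cite{Rad} gave an explicit formula in terms of $\nabla$.
Other tensor bundles and other geometries were treated, for non-critical
weights, in \cite{Han,MR2,CS}; see \cite{Mic} for the meaning of the critical
weights. These results all concern differential operators.

A connection also gives a complete symbol calculus for pseudodifferential
operators \cite{BH,Wid,Saf}, which is natural but not projectively invariant.
A projectively equivariant calculus is known in dimension one \cite{CMZ}. On
the flat model in higher dimension, Duval and Ovsienko \cite{DO} rewrote the
formula of \cite{LO} as a hypergeometric series, which applies to
non-polynomial homogeneous symbols as long as its denominators do not vanish.
The validity of the flat formula for pseudodifferential symbols had been raised
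as a question in \cite[\S4.4]{DLO2}, and both \cite{DLO2} and \cite{DO} ask for
an integral expression.

The purpose of this paper is to solve Lecomte's existence problem for
pseudodifferential operators between densities, on arbitrary curved manifolds.
The answer depends on the numbers
\[
  \kappa_l=\frac{(m+1)c-m+l}{2}\quad(l\in\Z),\qquad
  \theta=(m+1)(1-2b-c). \tag{$**$}
\]
Call an integer $l\geq1$ \emph{obstructed} if
$\theta\notin\{1-l,3-l,\dots,l-3,l-1\}$. Theorem \ref{TMain} says that the
homogeneous symbols of degree $\kappa\in\C$ admit a natural projectively
invariant prescription modulo order $\nu$, except precisely when
$\kappa=\kappa_l$ and $\nu<\kappa_{-l}$ for an obstructed $l$. On polynomials
our prescription is $\rho_L$, so the case $\kappa\in\N$, $\nu=-1$ contains
Bordemann's theorem. For H\"ormander's class $S^\mu$, a prescription modulo
order $\nu$ exists if and only if
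\[
  \mu<\kappa_{l_0}\quad\text{or}\quad\nu\geq\kappa_{-l_0},
\]
where $l_0\in\{1,2\}$ is the least obstructed integer. In particular, for no
weights is there an invariant calculus of all pseudodifferential operators
modulo smoothing ones.

The construction works along one geodesic at a time. After a Fourier transform,
a symbol is a distribution on $TM$. The divergence becomes the geodesic spray,
and contraction with the Ricci tensor becomes multiplication by a function.
Bordemann's recursion then computes derivatives with respect to a projective
parameter, and it no longer matters whether the symbol is a polynomial. His
denominators turn into differential equations in the radial variable of $T^*M$.
The ambiguity in solving them accounts for the orders $\kappa_{-l}$.

For non-integer degrees the argument does not even need the paths to come from
a connection. It applies to any spray, for example that of a Finsler metric
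(Theorem \ref{TSpray}), and it gives an integral formula for the kernel
(Theorem \ref{TIntegral}). By contrast, Bordemann's theorem itself has no
analogue for sprays (Theorem \ref{TNoSpray}).

Section 1 contains the definitions, and Section 2 the formulas for a projective
change. In Sections 3 and 4 we lift densities to the tangent bundle and prolong
symbols. Section 5 states the main theorem and proves existence. Section 6
shows that the exceptions occur already on the flat model; a technical lemma
used there is proved in the appendix. Section 7 treats sprays and the integral
formula, and is followed by some open problems.

\subsubsection*{Notation}

Throughout, $m\geq2$, $n=m+1$, $b,c\in\R$ and $\N=\{0,1,\dots\}$. Densities are
complex valued and connections are torsion-free. Repeated coordinate indices
are summed. We write $(z)_l=z(z+1)\cdots(z+l-1)$. The Euler fields of $T^*M$
and $TM$ are $\cE=\xi_j\partial_{\xi_j}$ and $\cV=v^j\partial_{v^j}$.

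\section{Natural ordering prescriptions}

Let $S^\mu(M)$ be the space of symbols of order $\mu$ and type $(1,0)$ with
values in $c$-densities, the estimates being locally uniform on $M$. Let
$\Psi^\mu(M)$ be the corresponding space of operators from $b$-densities to
$(b+c)$-densities. The exponents $\infty$ and $-\infty$ denote the union and the
intersection of these spaces. The quotients $\Psi^\mu/\Psi^\nu$ are sheaves, so
their elements can be pulled back by local diffeomorphisms.

For $\kappa\in\C$ let $S_h^\kappa(M)$ be the space of smooth functions on
$T^*M\setminus0$, with values in $c$-densities, which are positively homogeneous
of degree $\kappa$. We regard it as a subspace of $S^{\re\kappa}/S^{-\infty}$.
An operator is \emph{classical of order $\kappa$} if its local symbols have
expansions in homogeneous terms of degrees $\kappa-j$, $j\in\N$.

\begin{defi}\label{DPre}
Let $\cF$ be either $S^\mu$ with $\mu\in\R\cup\{\infty\}$, or $S_h^\kappa$ with
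$\mu=\re\kappa$. Let $-\infty\leq\nu<\mu$. A \emph{natural ordering prescription
on $\cF$ modulo order $\nu$} is a collection of linear maps
$\rho[\nabla]:\cF(M)\to\Psi^\mu(M)/\Psi^\nu(M)$, one for each $m$-manifold with
connection, which satisfies $(*)$ and the following conditions.
\begin{enumerate}
\item If $a$ has order at most $\mu'\in\R$, then in each chart the local symbol
of $\rho[\nabla](a)$ equals $a$ modulo $S^{\mu'-\epsilon}+S^\nu$, for some
$\epsilon>0$.
\item If $M$ is compact and $\nu\leq\nu'<\mu'\leq\mu$ with $\nu',\mu'$ real,
then on symbols of order at most $\mu'$ the map $\rho[\nabla]$ agrees modulo
$\Psi^{\nu'}$ with a continuous linear map into $\Psi^{\mu'}(M)$.
\end{enumerate}
It is \emph{projectively invariant} if $\rho[\nabla]$ depends only on the
projective class of $\nabla$.
\end{defi}

Condition 2 refers to the usual Fr\'echet topologies. It takes the place of the
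regularity axiom for natural operators. We do not assume that $\rho$ is local
in $\xi$, or that it sends homogeneous symbols to classical operators.

\begin{lemma}\label{LEuler}
Let $\kappa,\mu\in\R$.
\begin{enumerate}
\item If $\mu<\kappa$, then $\cE-\kappa$ is bijective on $S^\mu/S^{-\infty}$.
\item The operator $\cE-\kappa$ is surjective on $S^\infty/S^{-\infty}$. If
$(\cE-\kappa)f\in S^\mu$ and $\mu\neq\kappa$, then $f\in S^{\max(\mu,\kappa)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=r\omega$ with $|\omega|=1$ for an auxiliary metric. For $r\geq1$ the
solutions of $(\cE-\kappa)f=a$ are
\begin{equation}\label{EqFromOne}
 f(x,r\omega)=r^\kappa\int_1^r t^{-\kappa-1}a(x,t\omega)\,dt
              +r^\kappa f(x,\omega).
\end{equation}
If $a\in S^\mu$ with $\mu<\kappa$, exactly one of them is $O(r^\mu)$, namely
\begin{equation}\label{EqFromInf}
 f(x,r\omega)=-r^\kappa\int_r^\infty t^{-\kappa-1}a(x,t\omega)\,dt .
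\end{equation}
The required bounds on $|f|$ can be read off from these formulas. The
derivatives obey the same bounds, since differentiation in $(x,\omega)$
commutes with the integrals and $r\partial_rf=\kappa f+a$.
\end{proof}

After a cut-off in $\xi$, formula (\ref{EqFromInf}), and formula
(\ref{EqFromOne}) without its last term, define continuous linear maps between
the symbol spaces in question.

We shall compute with the fibrewise Fourier transform
\[
 \check a(x,v)=(2\pi)^{-m}\int e^{-i\langle\xi,v\rangle}a(x,\xi)\,d\xi ,
\]
a distribution on $TM$ with values in the $(c+1)$-densities of $M$. One of these
density factors serves as the measure $dv$ on $T_xM$. The transform turns $\cE$
into $-m-\cV$. It identifies $S^\mu/S^{-\infty}$ with a space $\cK^\mu$ of
distributions conormal to the zero section, taken modulo smooth functions. We
call $\mu$ their order.

We use the following standard facts \cite[\S18.2]{Hor}. The space $\cK^\mu$ is
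stable under multiplication by smooth functions, under vector fields tangent to
the zero section, and under germs of diffeomorphisms preserving the zero
section, with estimates uniform in compact smooth families. A factor vanishing
on the zero section lowers the order by one. A diffeomorphism
$(x,v)\mapsto(x,y)$ with $y=x+v+O(|v|^2)$ identifies $\cK^\mu$ with the kernels
of $\Psi^\mu/\Psi^{-\infty}$, and carries $\check a\,dv$ to the kernel of an
operator whose local symbol is $a$ modulo $S^{\mu-1}$. All these operations
preserve classical expansions.

\section{Projectively equivalent connections and sprays}

A \emph{spray} is a smooth vector field on $TM\setminus0$ of the local form
\[
 X=v^i\partial_{x^i}-\Gamma^i(x,v)\,\partial_{v^i},
\]
where $\Gamma^i$ is positively homogeneous of degree $2$ in $v$; see \cite{She}.
Connections are the sprays with $\Gamma^i=\Gamma^i_{jk}(x)v^jv^k$. Put
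$N^i_j=\frac12\partial_{v^j}\Gamma^i$ and $\tau=N^i_i$. The covariant derivative
along $X$ of a function on $TM\setminus0$ with values in $w$-densities, and the
normalized Ricci curvature, are
\[
 \sD=X-w\tau,\qquad
 \sr=\frac1{m-1}\big(\partial_{x^i}\Gamma^i-X\tau-N^i_jN^j_i\big).
\]
Both are independent of the coordinates. For a connection,
$\sr(v)=\mathrm{Ric}(v,v)/(m-1)$. In that case $\sD$ lowers the order in
$\cK^\mu$ by one, and multiplication by $\sr$ lowers it by two.

Two sprays are \emph{projectively equivalent} if $X'=X-2\lambda\cV$, with
$\lambda$ positively homogeneous of degree $1$. For connections $\lambda$ is a
$1$-form, and this is the usual relation
$\nabla'_YZ=\nabla_YZ+\lambda(Y)Z+\lambda(Z)Y$. Substituting
$N'^i_j=N^i_j+\lambda\delta^i_j+v^i\partial_{v^j}\lambda$ gives
\begin{equation}\label{EqChange}
 \tau'=\tau+n\lambda,\qquad \sD'=\sD-\lambda\sG,\qquad
 \sr'=\sr-X\lambda+\lambda^2,
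\end{equation}
where $\sG=2\cV+nw$. Put $\sG_l=l(\sG+l-1)$, and define differential operators
$\cD_l$ by
\begin{equation}\label{EqDl}
 \cD_{-1}=0,\qquad\cD_0=1,\qquad
 \cD_{l+1}=\sD\,\cD_l-\sr\,\cD_{l-1}\sG_l .
\end{equation}
For tensor fields, recursions of this form appear in \cite[\S6]{Bor} and
\cite{Rad}. Note that $\cV\cD_l=\cD_l(\cV+l)$. For a connection, $\cD_l$ maps
$\cK^\mu$ to $\cK^{\mu-l}$.

\begin{lemma}\label{LVar}
Along the family $X_t=X-2t\lambda\cV$ we have
$\frac{d}{dt}\cD_l=-\lambda\,\cD_{l-1}\sG_l$.
\end{lemma}

\begin{proof}
By (\ref{EqChange}), $\dot\sD=-\lambda\sG$ and $\dot\sr=-X_t\lambda$. This
settles $l\leq1$. By induction,
\[
 \dot\cD_{l+1}=-\lambda\sG\cD_l-\sD\circ\lambda\cD_{l-1}\sG_l
   +(X_t\lambda)\cD_{l-1}\sG_l+\lambda\sr\,\cD_{l-2}\sG_{l-1}\sG_l .
\]
Since $[\sD,\lambda]=X_t\lambda$, the last three terms add up to
$-\lambda\cD_l\sG_l$. The first is $-\lambda\cD_l(\sG+2l)$, and
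$\sG_l+\sG+2l=\sG_{l+1}$.
\end{proof}

\section{Lifting densities to the tangent bundle}

Let $\gamma_v$ be the geodesic of a spray $X$ with initial velocity
$v\in T_xM$. Densities along $\gamma_v$ are always carried back to $x$ by
parallel transport. In coordinates this multiplies a $w$-density at
$\gamma_v(t)$ by $\exp(-w\int_0^t\tau(\dot\gamma_v))$. Let $y_0,y_1$ be the
solutions of
\begin{equation}\label{EqSL}
 \ddot y+\sr(\dot\gamma_v(t))\,y=0
\end{equation}
with initial values $(y,\dot y)=(1,0)$ and $(0,1)$. Then
$s=s_v(t)=y_1(t)/y_0(t)$ is the classical projective parameter \cite{Ber}, and
$\dot s=y_0^{-2}$.

Let $f$ be a function on $TM\setminus0$ with values in $w$-densities,
homogeneous of degree $d$. Thus $\sG f=gf$ with $g=2d+nw$. For small $s\geq0$
put
\[
 \hat f_v(s)=y_0(t)^g\,f(\dot\gamma_v(t)),\qquad s=s_v(t).
\]
Since $s_{rv}(t)=s_v(rt)/r$ for $r>0$, we have
\begin{equation}\label{EqScale}
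 \hat f_{rv}(s)=r^d\hat f_v(rs).
\end{equation}
A $b$-density $\varphi$ on $M$ is such a function, with $d=0$. It therefore has
a well defined \emph{lift} $\hat\varphi$ near the zero section, given by
\begin{equation}\label{EqLift}
 \hat\varphi\big(s_v(t)\,v\big)=y_0(t)^{nb}\,\varphi(\gamma_v(t)).
\end{equation}
The underlying map $s_v(t)v\mapsto\gamma_v(t)$ is a system of projective normal
coordinates, a notion which goes back to Veblen and Thomas \cite{VT}. For a
connection, $y_0(1)$ and $s_v(1)$ are smooth functions of $v$ of the form
$1+O(|v|^2)$, so everything is smooth across the zero section.

\begin{lemma}\label{LLift}
The lift with respect to $X'=X-2\lambda\cV$ is
\[
 \hat\varphi'(v)=(1+\lambda(v))^{-nb}\,
     \hat\varphi\Big(\frac{v}{1+\lambda(v)}\Big).
\]
\end{lemma}

\begin{proof}
Put $h(t)=\exp(-\int_0^t\lambda(\dot\gamma_v))$, so that
$\ddot h=(\lambda^2-X\lambda)h$. The geodesic of $X'$ with initial velocity $v$
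is $\gamma_v$, with the parameter $t'$ given by $dt/dt'=h^2$. If $y$ solves
(\ref{EqSL}), then by (\ref{EqChange})
\[
 \Big(h^2\frac d{dt}\Big)^2\frac yh=h^2(\ddot yh-y\ddot h)
   =-\sr'(h^2\dot\gamma_v)\,\frac yh .
\]
Comparing initial values, the two solutions attached to $X'$ are
$y_0'=(y_0-\lambda(v)y_1)/h$ and $y_1'=y_1/h$. Hence $s'=s/(1-\lambda(v)s)$.
The parallel transport of $b$-densities acquires the factor $h^{nb}$. Thus
$\hat\varphi'(s'v)=(1-\lambda(v)s)^{nb}\hat\varphi(sv)$, which is the assertion.
\end{proof}

\begin{lemma}\label{LTaylor}
We have $\frac{d^l}{ds^l}\hat f_v(0)=(\cD_lf)(v)$ for all $l\in\N$.
\end{lemma}

\begin{proof}
The derivation $\partial=d/ds=y_0^2\,d/dt$ and the function $z=y_0\dot y_0$
satisfy
\begin{equation}\label{EqRel}
 \partial\hat f=\widehat{\sD f}+gz\hat f,\qquad \partial z=z^2-\hat\sr .
\end{equation}
These relations and the multiplicativity of $f\mapsto\hat f$ imply
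\begin{equation}\label{EqIter}
 \partial^l\hat f=\sum_{j=0}^lp_{l,j}\,z^{l-j}\,\widehat{\cD_jf},\qquad
 p_{l,j}=\binom lj(g+j)_{l-j}.
\end{equation}
Indeed, apply $\partial$ to this formula and use (\ref{EqDl}). The terms
containing $\hat\sr$ cancel because $(l-j)p_{l,j}=(j+1)(g+j)p_{l,j+1}$. The
others give the formula for $l+1$ because
$p_{l+1,j}=(g+l+j)p_{l,j}+p_{l,j-1}$. Finally, $z=0$ at $s=0$.
\end{proof}

From now until Section 7, $X$ is the spray of a connection. For $K\in\cK^\mu$
put
\begin{equation}\label{EqOp}
 \big(\Op_X(K)\varphi\big)(x)=\int_{T_xM}\chi(v)K(v)\,\hat\varphi(v)\,dv ,
\end{equation}
where $\chi$ is a cut-off equal to $1$ near the zero section. By Section 1,
$a\mapsto\Op_X(\check a)$ is a natural bijection
$S^\mu/S^{-\infty}\to\Psi^\mu/\Psi^{-\infty}$ which preserves principal symbols.

The radial substitution $v\mapsto v/(1-t\lambda(v))$ has Jacobian
$(1-t\lambda(v))^{-n}$. Lemma \ref{LLift} therefore gives
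\begin{equation}\label{EqU}
 \Op_{X_t}=\Op_X\circ\,U_t,\qquad
 (U_tK)(v)=(1-t\lambda(v))^{n(b-1)}K\Big(\frac v{1-t\lambda(v)}\Big).
\end{equation}
On germs along the zero section, the $U_t$ form a one-parameter group. Its
generator is $\lambda\sH$, where $\sH=\cV+n(1-b)$.

\section{Projectively invariant prolongation of symbols}

Kernels have weight $w=c+1$. On symbols, the operators $\sG$ and $\sH$ become
\begin{equation}\label{EqGH}
 \sG=1-2(\cE-\kappa_0),\qquad \sH=1-nb-\cE=\tfrac12(\sG+\theta).
\end{equation}
In particular $\sG_l=-2l(\cE-\kappa_l)$.

\begin{defi}
A \emph{prolongation} of a symbol $a$ is a finite or infinite sequence
$a_0=a,a_1,a_2,\dots$ in $S^\infty/S^{-\infty}$ such that
\begin{equation}\label{EqProl}
 \sG_l\,a_l=(\sH+l-1)\,a_{l-1}\qquad(l\geq1).
\end{equation}
\end{defi}

These equations involve no connection, and they are preserved by local
diffeomorphisms.

\begin{prop}\label{PInv}
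Let $(a_0,\dots,a_N)$ be a prolongation with $a_N$ of order $\mu$. Modulo
$\Psi^{\mu-N-1}$, the operator $\Op_X\big(\sum_{l=0}^N\cD_l\check a_l\big)$
depends only on the projective class of $X$.
\end{prop}

\begin{proof}
Let $K_t=\sum_{l\leq N}\cD_l\check a_l$ be formed with $X_t$. By Lemma
\ref{LVar}, equation (\ref{EqProl}) and the relation
$\sH\cD_l=\cD_l(\sH+l)$,
\[
 \dot K_t=-\lambda\sum_{l=1}^N\cD_{l-1}(\sH+l-1)\check a_{l-1}
         =-\lambda\sH\big(K_t-\cD_N\check a_N\big).
\]
Consequently
\[
 U_1K_1-K_0=\int_0^1U_t\big(\lambda\sH K_t+\dot K_t\big)\,dt
           =\int_0^1U_t\big(\lambda\sH\cD_N\check a_N\big)\,dt .
\]
The last integral has order $\mu-N-1$. Now apply (\ref{EqU}).
\end{proof}

\section{Existence of a natural projectively invariant ordering prescription}

Recall the numbers $\kappa_l$ and $\theta$ from $(**)$. The least obstructed
integer is $l_0=1$ if $2b+c\neq1$, and $l_0=2$ if $2b+c=1$.

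\begin{theorem}\label{TMain}
Let $m\geq2$ and $b,c\in\R$.
\begin{enumerate}
\item Let $\kappa\in\C$ and $-\infty\leq\nu<\re\kappa$. A natural projectively
invariant ordering prescription on $S_h^\kappa$ modulo order $\nu$ exists if and
only if there is no obstructed integer $l$ with
\[
  \kappa=\kappa_l\quad\text{and}\quad\nu<\kappa_{-l}.
\]
It can then be chosen with values in the classical operators of order $\kappa$.
\item Let $-\infty\leq\nu<\mu\leq\infty$. A natural projectively invariant
ordering prescription on $S^\mu$ modulo order $\nu$ exists if and only if
\[
  \mu<\kappa_{l_0}\quad\text{or}\quad\nu\geq\kappa_{-l_0}.
\]
It can then be chosen to induce bijections
$S^\mu(M)/S^\nu(M)\to\Psi^\mu(M)/\Psi^\nu(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of existence]
In each case we choose a prolongation and put
\begin{equation}\label{EqRho}
 \rho[\nabla](a)=\Op_X\Big(\sum_l\cD_l\check a_l\Big),
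\end{equation}
an infinite sum being understood asymptotically.

(1) On $S_h^\kappa$ the operators $\sH$ and $\sG$ are the scalars $\alpha$ and
$g=\alpha+\beta$, where
\begin{equation}\label{EqAB}
 \alpha=1-\kappa-nb,\qquad\beta=n(b+c)-m-\kappa .
\end{equation}
We take $a_j=e_ja$, with $e_0=1$ and $j(g+j-1)e_j=(\alpha+j-1)e_{j-1}$. If
$\kappa$ is none of $\kappa_1,\kappa_2,\dots$, then $g\notin-\N$, and the
solution is
\begin{equation}\label{Eqej}
 e_j=\frac{(\alpha)_j}{j!\,(g)_j}.
\end{equation}

Let $\kappa=\kappa_l$ with $l\geq1$. Then $g=1-l$ and $\alpha=(1-l+\theta)/2$,
so $l$ is obstructed exactly when $(\alpha)_l\neq0$. We use (\ref{Eqej}) for
$j<l$. If $l$ is not obstructed, then $(\alpha+l-1)e_{l-1}=0$, and setting
$e_j=0$ for $j\geq l$ gives an infinite prolongation. If $l$ is obstructed, we
stop at $N=l-1$.

By Proposition \ref{PInv}, formula (\ref{EqRho}) is projectively invariant
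modulo $\Psi^{-\infty}$ when the prolongation is infinite, and modulo order
$\kappa-l=\kappa_{-l}$ in the remaining case. It is natural, classical, and has
principal symbol $a$. Its partial sums give condition 2 of Definition
\ref{DPre}.

(2) If $\theta=0$, we consider only prolongations with $a_1=a/2$. By
(\ref{EqGH}) this solves (\ref{EqProl}) for $l=1$. In all cases, therefore, only
the equations with $l\geq l_0$ remain.

Suppose that $\mu<\kappa_{l_0}$. By Lemma \ref{LEuler}(1), a symbol of order
$\mu'\leq\mu$ has a unique infinite prolongation in $S^\mu/S^{-\infty}$, and all
its members have order $\mu'$. Uniqueness makes (\ref{EqRho}) linear and
natural. It is projectively invariant modulo $\Psi^{-\infty}$ by Proposition
\ref{PInv}, and its $l$-th term has order $\mu'-l$.

Suppose instead that $\nu\geq\kappa_{-l_0}$. By Lemma \ref{LEuler}(2), every
$a\in S^{\mu'}$ has infinite prolongations; take any of them. Choose
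$\mu''\in[\mu',\mu'+\frac12]$ different from all the $\kappa_l$. The same lemma
shows by induction that $a_l$ has order at most $\max(\mu'',\kappa_l)$ for
$l\geq l_0$. Hence $\cD_l\check a_l$ has order at most
$\max(\mu''-l,\kappa_{-l})$. These bounds tend to $-\infty$, so (\ref{EqRho}) is
defined, and it is projectively invariant by Proposition \ref{PInv}. Moreover
\begin{equation}\label{EqTail}
 \sum_{l\geq1}\cD_l\check a_l\in\cK^{\max(\mu'-1/2,\;\nu)}.
\end{equation}
Two prolongations of $a$ differ by a prolongation of $0$, to which
(\ref{EqTail}) applies with $\mu'=\nu$. Thus the class of (\ref{EqRho}) modulo
$\Psi^\nu$ does not depend on the prolongation. It is therefore linear and
natural.

In both situations condition 1 of Definition \ref{DPre} holds. Condition 2
follows by taking partial sums, with the continuous solution operators
(\ref{EqFromInf}) or (\ref{EqFromOne}). Finally $\Op_X^{-1}\circ\rho$, viewed on
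$S^\mu/S^\nu$, is the identity plus a map which lowers orders by at least
$\frac12$. It is inverted by its Neumann series, summed asymptotically if
$\nu=-\infty$.
\end{proof}

The necessity of the conditions is proved in Section 6. We first check that
(\ref{EqRho}) extends Bordemann's prescription.

\begin{prop}
Let $nc\notin m+\N$, let $A$ be a symmetric $k$-vector field with values in
$c$-densities, and put $a(\xi)=A(i\xi,\dots,i\xi)$. The operator constructed in
part (1) is the differential operator $\rho_L[\nabla](A)$ of \cite{Bor}.
\end{prop}

\begin{proof}
We use the notation of \cite{Bor}, with auxiliary weight $1/n$. Identify a
symmetric $j$-form with the polynomial given by $1/j!$ times its value on
$(v,\dots,v)$. Then $\sD$ is the symmetric differential, and $\check a$ is the
functional $f\mapsto k!\,i(A)f|_{v=0}$. Applying $\sD$ or $\sr$ to this
functional replaces $A$ by $\mathsf{Div}A$ or by $2i(\sr)A$.

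Bordemann's lift of $A$ is $\tilde A=\sum_lA_{k-l}^h\vee\mathsf E^{\vee l}$,
where $A_k=A$, $A_{k+1}=0$ and
\[
 (l+1)(g+l)A_{k-l-1}=\mathsf{Div}A_{k-l}-2i(\sr)A_{k-l+1};
\]
see the proof of \cite[Th\'eor\`eme 6.1]{Bor}. Comparison with (\ref{EqDl})
shows that $\cD_l\check a$ is the functional
$f\mapsto k!\,l!\,(g)_l\,i(A_{k-l})f|_{v=0}$ for $l\leq k$. It vanishes for
$l>k$. By Lemma \ref{LTaylor} the Taylor series of $\hat\varphi$ is
$\sum_j\cD_j\varphi/j!$, and so
\[
 \rho[\nabla](a)\varphi
   =\sum_{l=0}^k\frac{k!}{(k-l)!}\,(\alpha)_l\;i(A_{k-l})\cD_{k-l}\varphi .
\]
Let $\omega$ be the connection form of the density bundle. By
\cite[Lemme 7.1]{Bor}, the relations (\ref{EqRel}) hold with
$\tilde\sD,f^h,-\omega$ in place of $\partial,\hat f,z$. Hence (\ref{EqIter})
computes $\tilde\sD^k\tilde\varphi$. Since $(-1)^l(nb+k-l)_l=(\alpha)_l$, its
contraction with $\tilde A$ is the same sum. This contraction is
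$\rho_L[\nabla](A)\varphi$.
\end{proof}

In the setting of Lecomte's conjecture, the theorem reads as follows.

\begin{cor}
Consider operators from $b$-densities to $b$-densities, and natural
projectively invariant ordering prescriptions for them.
\begin{enumerate}
\item A prescription on $S^\infty$ modulo order $\nu$ exists if and only if
$\nu\geq-\frac{m+1}2$ when $b\neq\frac12$, and if and only if
$\nu\geq-\frac m2-1$ when $b=\frac12$.
\item Prescriptions modulo smoothing operators exist on all the $S_h^k$,
$k\in\Z$, if and only if
\[
 m\text{ is odd and }b=\tfrac12,\qquad\text{or}\qquad
 m\text{ is even and }b=\tfrac12\pm\tfrac1{2(m+1)} .
\]
They then give a projectively invariant complete symbol for every classical
operator of integer order.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\kappa_l=(l-m)/2$, which gives (1). In (2) the condition is that no
$l\geq1$ with $l\equiv m$ modulo $2$ be obstructed. This means $\theta=0$ for
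odd $m$, and $\theta=\pm1$ for even $m$. The complete symbol is obtained by
successively subtracting the operators attached to principal symbols.
\end{proof}

\section{Equivariant ordering prescriptions}

The projective vector fields of $\R^m$ are spanned by $\partial_j$,
$x^i\partial_j$ and $Z_s=x^sZ_0$ for $1\leq s\leq m$, where $Z_0=x^j\partial_j$.

\begin{lemma}\label{LInf}
Let $\rho$ be a natural projectively invariant ordering prescription on
$S_h^\kappa$ modulo a real order $\nu$. For the flat connection of $\R^m$, it
commutes with the Lie derivatives along projective vector fields.
\end{lemma}

This is the only place where continuity is used. Some care is needed because
$\Psi^\nu$ is not closed in $\Psi^\mu$; the proof is in Appendix \ref{App}.

The obstruction is found by comparing Casimir operators, a method introduced
for differential operators in \cite{DLO1}. On symbols the Lie derivatives are
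$L_{\partial_j}=\partial_j$ and
\begin{align*}
 L_{x^i\partial_j}&=x^i\partial_j-\xi_j\partial_{\xi_i}+c\,\delta^i_j,\\
 L_{Z_s}&=x^s(Z_0-\cE+nc)-\langle\xi,x\rangle\partial_{\xi_s}.
\end{align*}
Represent operators by their standard symbols $p(x,\xi)$. By the composition
formula, affine vector fields act on $p$ in the same way, whereas $Z_s$ acts by
$L_{Z_s}-i\partial_{\xi_s}\sH$; compare \cite{LO}. Consider the element
\[
 \mathcal C=\sum_{i,j}(x^i\partial_j)\cdot(x^j\partial_i)+Z_0\cdot Z_0-nZ_0
            -2\sum_{s=1}^mZ_s\cdot\partial_s
\]
of the enveloping algebra. Inserting the formulas above, one finds that it acts
\begin{equation}\label{EqCas}
\begin{array}{ll}
 \text{on symbols by}& C(\cE)=2\cE(\cE-2\kappa_0)+mnc(c-1),\\[2pt]
 \text{on operators by}& C(\cE)-2\,\sD\sH .
\end{array}
\end{equation}
Here $\sD=-i\partial_{x^j}\partial_{\xi_j}$ is the Fourier transform of the flat
spray.

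\begin{proof}[Proof of necessity in Theorem \ref{TMain}]
If $\mu\geq\kappa_{l_0}$ and $\nu<\kappa_{-l_0}$, a prescription on $S^\mu$
restricts to one on $S_h^{\kappa_{l_0}}$. So it suffices to treat (1). Let
$\kappa=\kappa_l$ with $l$ obstructed, and suppose that $\rho$ exists modulo
order $\nu<\kappa-l$. Increasing $\nu$, we may assume $\nu\geq\kappa-l-\frac12$.

Since $m\geq2$, there is a smooth function $h(\xi)$ on $\R^m\setminus0$,
homogeneous of degree $\kappa$, with $\partial_{\xi_1}^lh\not\equiv0$. Put
$a=(x^1)^lh(\xi)$, and let $p$ be the standard symbol of a representative of
$\rho(a)$. We have $C(\cE)-C(\kappa)=2(\cE-\kappa)(\cE-\kappa+l)$. By Lemma
\ref{LInf} and (\ref{EqCas}),
\[
 (\cE-\kappa)(\cE-\kappa+l)\,p\equiv\sD\sH p\pmod{S^\nu}.
\]
Put $q=p-\sum_{j<l}e_j\sD^ja$, with $e_j$ as in (\ref{Eqej}). Then $q$ has order
less than $\kappa$, and
\begin{equation}\label{Eqq}
 (\cE-\kappa)(\cE-\kappa+l)\,q\equiv\sD\sH q+\eta\,\sD^la\pmod{S^\nu},
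\end{equation}
where $\eta=(\alpha+l-1)e_{l-1}$ is non-zero because $l$ is obstructed.

Suppose that $q\in S^{\mu'}$ with $\kappa-l+\frac14<\mu'<\kappa$. The right side
of (\ref{Eqq}) then has order $\mu''=\max(\mu'-1,\kappa-l+\frac14)$. Part (1) of
Lemma \ref{LEuler} gives $(\cE-\kappa+l)q\in S^{\mu''}$, and part (2) gives
$q\in S^{\mu''}$. After finitely many steps $q\in S^{\kappa-l+1/4}$, so that
$\sD\sH q\in S^\nu$. Applying part (1) once more, we obtain
\begin{equation}\label{EqLog}
 (\cE-\kappa+l)\,q\equiv-\frac\eta l\,\sD^la\pmod{S^\nu}.
\end{equation}

On the other hand, $Z_0-\cE+\kappa-l$ annihilates $a$ and all the $\sD^ja$.
Equivariance under the dilation field gives $(Z_0-\cE+\kappa-l)q\in S^\nu$. At
$x=0$ the left side of (\ref{EqLog}) is therefore $O(|\xi|^\nu)$. The right side
is a non-zero multiple of $\partial^l_{\xi_1}h$, which is homogeneous of degree
$\kappa-l>\nu$. This is a contradiction.
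\end{proof}

\section{Ordering prescriptions for sprays}

Definition \ref{DPre} makes sense with sprays in place of connections. If
$a\in S_h^\kappa$ and $\kappa\notin-m-\N$, we extend $a$ across $\xi=0$ as a
homogeneous distribution. Then $\check a$ is homogeneous of degree $-m-\kappa$
and smooth off the zero section \cite[\S\S3.2, 7.1]{Hor}.

\begin{theorem}\label{TSpray}
For $\kappa\notin\N\cup(-m-\N)$, Theorem \ref{TMain}(1) holds with arbitrary
sprays in place of connections.
\end{theorem}

\begin{proof}
Necessity follows by restriction to connections. For existence, let
$\cP^\kappa$ be the space of functions on a punctured neighbourhood of the zero
section which have the form
\[
 r^{-m-\kappa}f(x,r,\omega),\qquad v=r\omega,\quad|\omega|=1,
\]
with $f$ smooth up to $r=0$. As $\kappa\notin\N$, no term of the expansion in
$r$ has its degree in $-m-\N$. Each term therefore extends uniquely to a
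homogeneous distribution, whose Fourier transform is a homogeneous symbol.
Hence, in a chart and with $v=y-x$, an element of $\cP^\kappa$ is the
off-diagonal kernel of a classical operator of order $\kappa$. This operator is
unique. Indeed, one whose kernel is supported on the diagonal is differential,
and so vanishes, because $\kappa-\N$ does not meet $\N$.

The map $s_v(t)v\mapsto\gamma_v(t)-x$ has the form
$r\omega\mapsto r(\omega+r\psi(x,r,\omega))$, with $\psi$ smooth up to $r=0$. In
polar coordinates it is a diffeomorphism near $r=0$. The scalar factor in
(\ref{EqLift}), parallel transport included, is smooth in the same sense and
equals $1$ at $r=0$. Thus for $K\in\cP^\kappa$, formula (\ref{EqOp}) defines an
off-diagonal kernel in $\cP^\kappa$ with the same leading term. We let
$\Op_X(K)$ be the corresponding classical operator. It is natural, depends
continuously on $K$, and has order $\kappa-j$ if $K\in\cP^{\kappa-j}$.

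Lemmas \ref{LVar} and \ref{LLift} were proved for sprays. So (\ref{EqU}) and
the computation in Proposition \ref{PInv} hold as identities of functions off
the zero section, for $\check a_l=e_l\check a$. The error term lies in
$\cP^{\kappa-N-1}$, since $U_t$ preserves this space. The proof of Theorem
\ref{TMain}(1) now applies unchanged.
\end{proof}

The series (\ref{EqRho}) can be summed. For a small vector $u\in T_xM$, form
$y_0,y_1$ along $\gamma_u$ and put
\[
 J(t_1,t_2)=y_0(t_1)y_1(t_2)-y_1(t_1)y_0(t_2).
\]

\begin{theorem}\label{TIntegral}
Let $X$ be a spray and $\kappa\notin\N\cup(-m-\N)$. Let $\alpha,\beta$ be given
by (\ref{EqAB}), and assume $\alpha+\beta\notin-\N$. Modulo smoothing operators,
the operator attached to $a\in S_h^\kappa$ is the classical operator whose
kernel off the diagonal is that of
$\varphi\mapsto\int_{T_xM}\chi(u)Q(u)\,\varphi(\gamma_u(1))\,du$, where
\[
 Q(u)=\frac{J(0,1)^{-\kappa-\alpha-\beta}}{\mathrm B(\alpha,\beta)}
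   \int_0^1J(0,t)^{\alpha-1}J(t,1)^{\beta-1}\,
   \check a\big(\dot\gamma_u(t)\big)\,dt .
\]
Unless $\re\alpha,\re\beta>0$, the integral divided by the beta function is
defined by analytic continuation in the two exponents.
\end{theorem}

\begin{proof}
The distribution
$\sigma_+^{\alpha-1}(1-\sigma)_+^{\beta-1}/\mathrm B(\alpha,\beta)$ is
holomorphic for $g=\alpha+\beta\notin-\N$, and its $l$-th moment is
$(\alpha)_l/(g)_l$. Put $f=\check a$. By (\ref{EqScale}) and Lemma
\ref{LTaylor}, the function
\[
 K(v)=\frac1{\mathrm B(\alpha,\beta)}\int_0^1
       \sigma^{\alpha-1}(1-\sigma)^{\beta-1}\hat f_v(\sigma)\,d\sigma
\]
lies in $\cP^\kappa$ and has the expansion $\sum_le_l\cD_l\check a$. So our
operator is $\Op_X(K)$.

Write $s=s_u$, and substitute $v=s(1)u$ and $\sigma=s(t)/s(1)$. Then
\begin{gather*}
 \hat f_v(\sigma)=s(1)^{-m-\kappa}y_0(t)^g\,\check a(\dot\gamma_u(t)),\qquad
 \hat\varphi(v)\,dv=s(1)^{m-1}y_0(1)^{nb-2}\varphi(\gamma_u(1))\,du,\\
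 \sigma^{\alpha-1}(1-\sigma)^{\beta-1}d\sigma
  =s(1)^{1-g}y_0(1)^{1-\beta}y_0(t)^{-g}J(0,t)^{\alpha-1}J(t,1)^{\beta-1}dt .
\end{gather*}
The powers of $y_0(t)$ cancel. Since $nb-1-\beta=-\kappa-g$, the remaining
factor is $(s(1)y_0(1))^{-\kappa-g}=J(0,1)^{-\kappa-g}$.
\end{proof}

\begin{exam}
If $X\sr=0$, as for an Einstein metric or a locally symmetric connection, then
$J(t_1,t_2)=\sin\big((t_2-t_1)\sqrt{\sr(u)}\big)/\sqrt{\sr(u)}$. On $\R^m$ we
obtain the kernel
\[
 \frac1{\mathrm B(\alpha,\beta)}\int_0^1t^{\alpha-1}(1-t)^{\beta-1}\,
   \check a\big((1-t)x+ty,\,y-x\big)\,dt .
\]
Thus the series of Duval and Ovsienko is a beta average over the usual
one-parameter family of orderings, in which $t=0$ is the standard ordering and
$t=\frac12$ is Weyl's.
\end{exam}

For differential operators a spray is not enough, even if projective invariance
is given up. As in \cite{Bor}, we call $\rho$ \emph{regular} if
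$\rho[X](A)\varphi$ depends smoothly on parameters whenever $X$, $A$ and
$\varphi$ do.

\begin{theorem}\label{TNoSpray}
Let $k\geq4$ and $b,c\in\R$. There is no regular natural rule which attaches to
every spray $X$ a linear map $\rho[X]$ from homogeneous polynomial symbols $A$
of degree $k$ to differential operators of order $k$ with principal symbol $A$.
\end{theorem}

\begin{proof}
Suppose that there is one. On $\R^m$ identify a spray with its coefficients
$\Gamma(x,v)$, and put
\[
 \dot\rho(\Gamma;A,\varphi)
   =\frac d{dt}\Big|_{t=0}\big(\rho[t\Gamma](A)\varphi\big)(0).
\]
By regularity this is linear in $\Gamma$ and smooth along smooth families.

We claim that $\dot\rho(hP;A,\varphi)=0$ if $h(v)$ is positively homogeneous of
degree $2$ and $P$, $A$, $\varphi$ are polynomial in $x$, with $P$ vector
valued. The linear form $h\mapsto\dot\rho(hP;A,\varphi)$ sends smooth curves to
smooth curves, and so is continuous \cite[2.11]{KM}. It is thus a distribution
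on $\R^m\setminus0$, homogeneous of degree $-m-2$. When the degrees of
$P,A,\varphi$ are bounded, these distributions span a finite-dimensional space
$W$, which is $SL(m,\R)$-invariant by naturality. Being $SO(m)$-finite, the
elements of $W$ are smooth. The commuting vector fields $v^1\partial_{v^j}$,
$j\geq2$, act nilpotently on $W$. If $W\neq0$, they annihilate a non-zero
element. On each half-space $\pm v^1>0$ this element is a multiple of
$|v^1|^{-m-2}$, which contradicts smoothness along $v^1=0$. The claim follows.

Let $Y$ be a polynomial vector field. Near the origin, its flow pulls the flat
spray back to $t\Gamma_t$, where $\Gamma_t$ is smooth in $t$ and $\Gamma_0$ is
polynomial. Differentiate $(*)$ at $t=0$ and evaluate at the origin. Regularity,
applied to the family $t\Gamma_s$, shows that the variation of the spray
contributes $\dot\rho(\Gamma_0;A,\varphi)$, which vanishes for polynomial $A$
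and $\varphi$. Using translations, we conclude that $\rho[0]$ commutes with
$L_Y$ on symbols which are polynomial in $x$.

Write $y=x^2$, and let $A$ be the principal symbol of $\partial_y^k$.
Translations and dilations force $\rho[0](A)=\partial_y^k$. For polynomials
$f_1(y),f_2(y)$, the symbol $L_{f_1\partial_1}L_{f_2\partial_1}A$ depends only
on the product $f_1'f_2'$. The same must hold for its image
$[f_1,[f_2,\partial_y^k]]\,\partial_1^2$. The pairs $(y^2/2,y^2/2)$ and
$(y^3/3,y)$ both have $f_1'f_2'=y^2$. But on $(x^1)^2y^{k-4}/2$ the two
operators take the values $k!/4$ and $k!/3$ at the origin.
\end{proof}

\section*{Open problems}
\addcontentsline{toc}{section}{Open problems}

\begin{enumerate}
\item For sprays and $\kappa\in\N\cup(-m-\N)$, Theorem \ref{TNoSpray} rules out
only prescriptions which send polynomials of degree at least $4$ to
differential operators. We have not classified the prescriptions with
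pseudodifferential values in these degrees.
\item What replaces the optimal order $\kappa_{-l_0}$ for pseudodifferential
operators between tensor bundles of higher rank?
\item What is the optimal order for a conformally invariant symbol of
pseudodifferential operators?
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{LInf}}\label{App}

Central projection identifies $\R^m$ projectively with a hemisphere of the round
sphere, and the projective vector fields extend to generators of one-parameter
groups of homographies. By naturality $\rho$ commutes with restriction to open
sets. After multiplying symbols by a cut-off in $x$, we may therefore work on
the sphere.

Let $T_t$ be the pull-back by such a group and $L$ its generator. The group acts
smoothly on the Fr\'echet spaces $S_h^\kappa$, $\Psi^\mu$ and $\Psi^\nu$, where
$\mu=\re\kappa$. Let $R:S_h^\kappa\to\Psi^\mu$ be a continuous linear map
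inducing $\rho$. By naturality and projective invariance,
$\Delta(t)=T_tR-RT_t$ takes its values in $\Psi^\nu$. We must show that $LR-RL$
does too.

The space $\Psi^\nu\subset\Psi^\mu$ is defined by the finiteness of its usual
seminorms $p$. Each $p$ is a supremum of absolute values of continuous linear
forms on $\Psi^\mu$. So $(t,a)\mapsto p(\Delta(t)a)$ is finite and lower
semicontinuous on $\R\times S_h^\kappa$. By Baire's theorem it is bounded on a
non-empty open set $I\times O$, with $I$ a bounded interval. By linearity,
$\sup_{t\in I}p(\Delta(t)a)<\infty$ for every $a$. The identity
\[
 \Delta(t+s)a=T_t\Delta(s)a+\Delta(t)T_sa,
\]
with $s$ fixed and $t\in I$, shows that $p(\Delta(t)a)$ is locally bounded on
$\R$. Hence $\int f(t)\Delta(t)a\,dt$ lies in $\Psi^\nu$ for every continuous
$f$ with compact support.

For $f\in C^1_c(\R)$ put $a_f=\int f(t)T_ta\,dt$. Integration by parts gives
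\[
 (LR-RL)a_f=-\int f'(t)\Delta(t)a\,dt-L\int f(t)\Delta(t)a\,dt\;\in\Psi^\nu .
\]
Let $f_1$ be $t_+^2/2$ times a cut-off equal to $1$ near $0$. Then
$f_1\in C_c^1$ and $f_1'''=\delta+f_2$ with $f_2\in C_c^\infty$. Thus every
symbol can be written $a=-(L^3a)_{f_1}-a_{f_2}$, and the lemma follows. \qed

\end{document}
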